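\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Qb{\overline{\mathbb Q}}
\def\cC{{\mathcal C}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hit}{Hit}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}

\title[Degrees of mapping classes on character varieties]
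{Arithmetic degrees and dynamical degrees of mapping classes on character varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Kawaguchi--Silverman conjecture predicts that heights along a Zariski dense orbit grow at the rate given by the first dynamical degree. We study it for mapping classes of a closed surface acting on the $\SL_m$-character variety. Assuming Vojta's conjecture, we prove it for every genus, every rank and every mapping class. We prove it unconditionally for $m=2$ at points whose traces are rational or imaginary quadratic integers. Both results come from a theorem on integral points: outside a proper closed subset, their length spectrum at each place is close to that of a geodesic current. For pseudo-Anosov classes we also construct, unconditionally, a Zariski dense set of points with disjoint orbits and maximal arithmetic degree.
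\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a smooth projective variety over $\Qb$, $H$ an ample divisor on $Y$, and $f\colon Y\dashrightarrow Y$ a dominant rational map. The \emph{dynamical degree} of $f$, and the \emph{arithmetic degree} of a point $P\in Y(\Qb)$ with well-defined forward orbit, are
\[
\delta_f:=\lim_{n\to\infty}((f^n)^*H\cdot H^{\dim Y-1})^{1/n},\qquad
\alpha_f(P):=\lim_{n\to\infty}h_H^+(f^n(P))^{1/n}.
\]
Here $h_H^+$ is the maximum of $1$ and a Weil height for $H$. The first number measures the growth of degrees under iteration and the second the growth of heights.

\begin{conj}[{Kawaguchi--Silverman \cite[Conjecture 6]{KS}}]\label{KSC}
The limit $\alpha_f(P)$ always exists, and it equals $\delta_f$ whenever the forward orbit of $P$ is Zariski dense.
\end{conj}

Matsuzawa, Sano and Shibata \cite{MSS} proved this for surjective endomorphisms of smooth projective surfaces. In higher dimension one knows that, for an orbit meeting every proper closed subset finitely often, $\alpha_f(P)$ is a ratio of two consecutive higher dynamical degrees \cite{Mat25} (see also \cite{SXY}). The difficulty is to exclude every ratio but the first.

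We do this for a classical family of automorphisms of affine varieties, of unbounded dimension, without any information on their higher dynamical degrees. Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, let $\Gamma=\pi_1(\Sigma)$, and let $m\geq 2$. The \emph{character variety}
\[
X:=\Hom(\Gamma,\SL_m)/\!/\SL_m
\]
is a geometrically irreducible affine variety over $\Q$ of dimension $d=(2g-2)(m^2-1)$. A mapping class $\varphi$ of $\Sigma$ induces the automorphism $f_\varphi\colon[\rho]\mapsto[\rho\circ\varphi]$ of $X$. Its arithmetic degrees are computed with the height $h$ of an affine embedding of $X$; see Section \ref{sec:degrees}.

Our most general statement depends on Vojta's conjecture for rational points.

\begin{conj}[{Vojta \cite[Conjecture 3.4.3]{Voj}}]\label{Vojta}
Let $Y$ be a smooth projective variety over a number field $K$, $D$ a simple normal crossings divisor, $H$ an ample divisor, $S$ a finite set of places, and $\varepsilon>0$. Then
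\[
\sum_{v\in S}n_v\lambda_{D,v}(P)+h_{K_Y}(P)\le\varepsilon h_H(P)+O(1)
\]
for all $P\in Y(K)$ outside a proper closed subset.
\end{conj}

\begin{thm}\label{thm:main}
Assume Conjecture \ref{Vojta}. Then Conjecture \ref{KSC} holds for $f_\varphi$, for all $g\ge2$, $m\ge2$ and $\varphi$. More precisely, if $P\in X(\Qb)$ has a Zariski dense forward orbit, then $\varphi$ is pseudo-Anosov, and $\alpha_{f_\varphi}(P)$ and $\delta_{f_\varphi}$ both equal its stretch factor.
\end{thm}

In rank two, and over rings of integers with one archimedean place, no conjecture is needed.

\begin{thm}\label{thm:uncond}
Let $m=2$, and let $K$ be $\Q$ or an imaginary quadratic field. For all $g\geq 2$ and $\varphi$, Conjecture \ref{KSC} holds for $f_\varphi$ at every point whose traces lie in $\cO_K$.
\end{thm}

Both theorems follow from a statement in which no mapping class appears. For $P=[\rho]\in X(K)$, $c\in\Gamma$ and a place $v$, let $\ell_v(P,c)$ be the logarithm of the ratio of the largest to the smallest $v$-adic absolute value of an eigenvalue of $\rho(c)$. We write $i(\cdot,\cdot)$ for the intersection number of geodesic currents on $\Sigma$.

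\begin{thm}\label{thm:currents}
Let $K$ be a number field and $S$ a finite set of places containing the archimedean ones. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] Conjecture \ref{Vojta} is true.
\item[(b)] $m=2$, the field $K$ is $\Q$ or imaginary quadratic, and $S=\{\infty\}$.
\end{itemize}
Let $\cC\subset\Gamma\setminus\{1\}$ be finite and $\varepsilon>0$. Then there is a proper closed subset $Z\subset X$ with the following property. For every $S$-integral point $P\in X(K)\setminus Z$ and every $v\in S$, some geodesic current $\mu$ satisfies
\[
|\ell_v(P,c)-i(\mu,c)|\le\varepsilon h(P)\qquad\text{for all }c\in\cC.
\]
\end{thm}

Thus a general $S$-integral representation looks, at every place, like a rescaled Hitchin representation or a limit of such, even if it is neither discrete nor faithful at that place. A simpler form of the same argument gives the following by-product. We call an orbit \emph{generic} if it meets every proper closed subset finitely often.

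\begin{thm}\label{thm:HK}
Assume Conjecture \ref{Vojta}. Let $f$ be a birational self-map of a projective hyperk\"ahler manifold over $\Qb$. Then $\alpha_f(P)=\delta_f$ for every $P$ with well-defined generic orbit.
\end{thm}

Independently of the existence of dense orbits, one can ask for many points of maximal arithmetic degree. For automorphisms of projective varieties this was done in \cite{MSS}. The analogue here is unconditional.

\begin{thm}\label{thm:exist}
Let $\varphi$ be pseudo-Anosov. There is a Zariski dense subset of $X(\Qb)$ whose points have pairwise disjoint $f_\varphi$-orbits and satisfy $\alpha_{f_\varphi}(P)=\delta_{f_\varphi}$.
\end{thm}

\begin{rmk}
We do not prove Conjecture \ref{KSC} for general rational maps, or for general endomorphisms of projective varieties. Theorems \ref{thm:main}, \ref{thm:currents}(a) and \ref{thm:HK} are conditional. The introduction of \cite{Blow} reports that two proofs of Vojta's conjecture with truncated counting functions were announced in December 2026. We have not examined them, and we keep Conjecture \ref{Vojta} as a hypothesis.
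\end{rmk}

\begin{rmk}
The closest earlier work is the following.
\begin{itemize}
\item[(1)] Conjecture \ref{KSC} is known for birational maps of surfaces \cite{Xie}, which covers the Markoff-type character surfaces. Generic orbits of $1$-cohomologically hyperbolic maps are treated in \cite{MW}. Theorem \ref{thm:HK} is known unconditionally for regular endomorphisms \cite{LS}.
\item[(2)] Hadari \cite{Had} computed the algebraic entropy of mapping classes on $\SL_2$-character varieties.
\item[(3)] Whang \cite{Wha1,Wha2} studied relative $\SL_2$-character varieties as log Calabi--Yau varieties and proved a descent theorem for their integral points. Potential density of integral points in every rank is the subject of the preprint \cite{OAI}.
\item[(4)] Valuations on character varieties were related to laminations in \cite{MS,MaSi}, and limits of Hitchin representations to currents in \cite{MZ,BIPP}.
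\item[(5)] Using Vojta's conjecture to bound heights of exceptional divisors is an idea of Silverman \cite{Sil}. Deducing height growth from a three-term inequality goes back to Kawaguchi \cite{Kaw}; see also \cite{Xie}.
\end{itemize}
The new step is the link between (4) and (5). Vojta's inequality confines integral points to the log canonical places of Goldman's volume form, and each of these places is a limit of Hitchin representations.
\end{rmk}

\subsection*{Notation}
\begin{itemize}
\item For a place $v$ of a number field $K$, the absolute value $|\cdot|_v$ extends a standard one on $\Q$, and $n_v=[K_v:\Q_v]/[K:\Q]$. Weil functions are written $\lambda_{D,v}$. For heights we follow \cite{HS}.
\item For $P\in X(\Qb)$, $\rho_P$ is a semisimple representation with character $P$. For $c\in\Gamma$, $t_c$ is the function $P\mapsto\tr\rho_P(c)$.
\item $P\in X(K)$ is \emph{$S$-integral} if every $\rho_P(c)$ has characteristic polynomial in $\cO_{K,S}[x]$. This property is preserved by mapping classes. Since $\Gamma$ is finitely generated, every algebraic point has it for suitable $K$ and $S$.
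\item $\|c\|$ is the least word length of a conjugate of $c$, for a fixed generating set of $\Gamma$.
\item $X^{\rm sm}$ is the smooth locus of $X$. It contains the irreducible characters.
\end{itemize}

\subsection*{Outline of this paper}
Section \ref{sec:degrees} compares heights with lengths and computes the dynamical degree. Section \ref{sec:red} contains reductions for Conjecture \ref{KSC} and the proof of Theorem \ref{thm:HK}. In Section \ref{sec:mcg} we deduce Theorems \ref{thm:main} and \ref{thm:uncond} from Theorem \ref{thm:currents}. Section \ref{sec:char} describes the log canonical places of the volume form. The two cases of Theorem \ref{thm:currents} are proved in Sections \ref{sec:vojta} and \ref{sec:two}, and Theorem \ref{thm:exist} in Section \ref{sec:exist}.

\section{Dynamical degree and arithmetic degree}\label{sec:degrees}

By Procesi's theorem \cite{Pro}, the conjugation invariants of a tuple of matrices are generated by traces of words of bounded length. Apply this to the generators of $\Gamma$ and their inverses. We obtain a finite set $\cC_0\subset\Gamma\setminus\{1\}$ such that the $t_c$ with $c\in\cC_0$ generate $\Q[X]$, and every $t_b$ with $b\in\Gamma$ is a polynomial of degree at most $\|b\|$ in them. We enlarge $\cC_0$ so that it fills $\Sigma$ and contains a simple closed curve $c_0$.

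Embed $X$ in affine space by these functions, and let $\overline X$ be the projective closure. For $P\in X(K)$ put
\[
h(P)=\sum_v n_v\log\max\{1,\max_{c\in\cC_0}|t_c(P)|_v\},\qquad
L(P)=\sum_v n_v\sum_{c\in\cC_0}\ell_v(P,c).
\]

Write the characteristic polynomial of $\Ad\rho(c)$, acting on $m\times m$ matrices, as
\[
x^{m^2}+F_{c,1}x^{m^2-1}+\dots+F_{c,m^2}.
\]
Then $F_{c,j}\in\Q[X]$ and $F_{c,m^2}=\pm1$. The number $\ell_v(P,c)$ is the logarithm of the spectral radius of $\Ad\rho_P(c)$. Comparing the roots of a monic polynomial with its coefficients gives
\begin{equation}\label{eq:roots}
\ell_v(P,c)=\max_j\frac1j\log|F_{c,j}(P)|_v+O(1).
\end{equation}
The error is zero for finite $v$, and is bounded in terms of $m$ otherwise.

\begin{lem}\label{lem:hL}
There is a constant $C$ such that $h\le L+C$ and $L\le Ch+C$ on $X(\Qb)$.
\end{lem}
\begin{proof}
Since $\det\rho_P(c)=1$, the logarithm of the spectral radius of $\rho_P(c)$ lies between $0$ and $\ell_v(P,c)$. This gives the first inequality. The second follows from \eqref{eq:roots}, because the $F_{c,j}$ are polynomials in the coordinates.
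\end{proof}

Let $f=f_\varphi$. We define $\alpha_f(P)$ using $\max\{h,1\}$, and $\delta_f$ using any smooth projective model of $X$.

\begin{rmk}\label{rmk:model}
If two projective varieties share a dense open set $U$, then on $U$ an ample height of either is bounded by a constant multiple of an ample height of the other, plus a constant. Hence, for $P\in X^{\rm sm}$, our $\alpha_f(P)$ is the arithmetic degree on any smooth compactification of $X^{\rm sm}$. Dense orbits lie in $X^{\rm sm}$, because the singular locus is invariant. On a smooth model one always has
\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}h_H^+(f^n(P))^{1/n}\le\delta_f
\end{equation}
by \cite[Theorem 1.4]{Mat20}.
\end{rmk}

Suppose $\varphi$ is pseudo-Anosov with stretch factor $\lambda>1$. Measuring lengths in the singular flat metric defined by its invariant foliations \cite{FLP}, we get, for each $c\ne1$,
\begin{equation}\label{eq:growth}
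\|\varphi^n(c)\|\asymp\lambda^{|n|}\qquad(n\in\Z).
\end{equation}

\begin{prop}\label{prop:delta}
If $\varphi$ is pseudo-Anosov, then $\delta_f=\lambda$, and $h(f^n(P))=O(\lambda^n)$ for every $P\in X(\Qb)$.
\end{prop}
\begin{proof}
We have $t_c\circ f^n=t_{\varphi^n(c)}$. Submultiplicativity of matrix norms at each place, together with \eqref{eq:growth}, gives the height bound.

By the choice of $\cC_0$, the map $f^n$ is given by polynomials of degree $D_n=O(\lambda^n)$. Let $H'$ be the pull-back of the hyperplane class to a resolution of $\overline X$. Then $D_nH'-(f^n)^*H'$ is pseudo-effective. Since $H'$ is big, it follows that $\delta_f\le\lambda$.

Now take a Fuchsian representation $\sigma\colon\Gamma\to\SL_2(\R)$ with algebraic entries, and let $P=[\Sym^{m-1}\sigma]\in X^{\rm sm}$. At the given real place, $\ell_v(P,c)$ is $m-1$ times the hyperbolic length of $c$. So $\alpha_f(P)=\lambda$ by \eqref{eq:growth} and Lemma \ref{lem:hL}. Hence $\lambda\le\delta_f$ by \eqref{eq:upper}.
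\end{proof}

\section{Some reductions for Conjecture \ref{KSC}}\label{sec:red}

\subsection{Reductions}

\begin{lem}\label{lem:generic}
A Zariski dense forward orbit of an automorphism of an irreducible affine variety over $\Qb$ is generic.
\end{lem}
\begin{proof}
By Bell's theorem \cite{Bell}, the times at which the orbit lies in a closed subset $Z$ form a finite union of arithmetic progressions and a finite set. If there is an infinite progression, then finitely many translates of $Z$ contain the orbit. So $Z$ is the whole variety.
\end{proof}

\begin{lem}\label{lem:limit}
The limit $\alpha_{f_\varphi}(P)$ exists for every $\varphi$ and every $P\in X(\Qb)$.
\end{lem}
\begin{proof}
Write $f=f_\varphi$. We may assume that the orbit is infinite. The closures of its tails stabilize to a closed set, whose irreducible components are permuted by $f$. So there are $N\geq1$ and $j\geq 0$ such that the $f^N$-orbit of $f^j(P)$ is dense in one of these components. By Lemma \ref{lem:generic} it is generic there.

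Arithmetic degrees of generic orbits exist by \cite[Theorem 2.2]{Mat25}. We apply this on a smooth model of the component and use Remark \ref{rmk:model}. Finally $h\circ f^{\pm1}\le Ch+C$, so convergence along one arithmetic progression implies convergence.
\end{proof}

\begin{lem}\label{lem:NT}
If $\varphi$ is not pseudo-Anosov, then $f_\varphi$ has no Zariski dense orbit.
\end{lem}
\begin{proof}
By the Nielsen--Thurston classification \cite{FLP}, a power of $\varphi$ fixes the conjugacy class of some $c\ne1$. The function $t_c$ then takes finitely many values on each orbit. It is not constant, since it equals $m$ at the trivial representation and has larger absolute value at $\Sym^{m-1}\sigma$ for Fuchsian $\sigma$.
\end{proof}

\begin{lem}\label{lem:rec}
Let $u_n\to\infty$ be a real sequence, $k\ge1$ and $\theta>1$. If
\[
u_{n+k}+u_{n-k}\ge(\theta+\theta^{-1})u_n
\]
for all large $n$, then $\liminf u_n^{1/n}\ge\theta^{1/k}$.
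\end{lem}
\begin{proof}
Put $e_n=u_{n+k}-\theta^{-1}u_n$. The hypothesis says that $e_n\ge\theta e_{n-k}$ for large $n$. Each residue class modulo $k$ contains arbitrarily large $n$ with $u_{n+k}\ge u_n>0$, and then $e_n>0$. For such a large $n$ we get $u_{n+(j+1)k}\ge e_{n+jk}\ge\theta^je_n$ for all $j\geq0$.
\end{proof}

\subsection{An application to hyperk\"ahler manifolds}

\begin{proof}[Proof of Theorem \ref{thm:HK}]
Let $Y$ be the manifold and put $\delta=\delta_f$. By \eqref{eq:upper} we may assume $\delta>1$, and it suffices to prove the lower bound.

The map $f$ is an isomorphism in codimension one. It acts on $\operatorname{Pic}(Y)_\R$ as an isometry of the Beauville--Bogomolov form, with spectral radius $\delta$. This form has signature $(1,*)$, so the closure of the positive cone contains eigenvectors $D_\pm$ with $f^*D_\pm=\delta^{\pm1}D_\pm$. Their sum $D$ lies in the positive cone and is therefore big \cite{Huy}. Moreover,
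\[
f^*D+(f^{-1})^*D=(\delta+\delta^{-1})D.
\]

Choose a birational morphism $p\colon W\to Y$ with $W$ smooth and projective, such that $q_\pm=f^{\pm1}\circ p$ are morphisms. Let $E_i$ be the $p$-exceptional prime divisors. Then $q_\pm^*D-p^*(f^{\pm1})^*D$ is a linear combination of the $E_i$, and $K_W\sim\sum a_iE_i$ with all $a_i\ge1$. Take a number field over which all this and $P$ are defined.

Conjecture \ref{Vojta}, with empty divisor, gives $|h_{E_i}|\le\varepsilon h_H+O(1)$ on rational points outside a proper closed subset. Since $D$ is big, $h_D$ and $h_H$ are comparable outside such a subset. The orbit is generic, so $u_n=h_D(f^n(P))$ tends to infinity, and for every $\theta\in(1,\delta)$ we have
\[
u_{n+1}+u_{n-1}\ge(\theta+\theta^{-1})u_n
\]
for large $n$. Lemma \ref{lem:rec} finishes the proof.
\end{proof}

\section{Mapping classes and geodesic currents}\label{sec:mcg}

We use the following facts from \cite{Bon}. Closed curves and measured laminations are geodesic currents, and $i$ is continuous and bilinear on the cone of currents. If a current $\nu$ fills $\Sigma$, then $i(\mu,\nu)>0$ for every $\mu\ne0$, and the set $\{\mu: i(\mu,\nu)=1\}$ is compact.

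\begin{lem}\label{lem:flare}
Let $\varphi$ be pseudo-Anosov. There are $\kappa>0$ and $k_0$ such that, for all $k\ge k_0$ and all currents $\mu$,
\[
i(\mu,\varphi^k(c_0))+i(\mu,\varphi^{-k}(c_0))\ge\kappa\lambda^k\sum_{c\in\cC_0}i(\mu,c).
\]
\end{lem}
\begin{proof}
By Thurston's theorem \cite{FLP}, the currents $\lambda^{-k}\varphi^{\pm k}(c_0)$ converge to positive multiples $\nu^\pm$ of the two invariant measured laminations of $\varphi$. The sum $\nu^++\nu^-$ fills $\Sigma$.

By homogeneity, it is enough to consider $\mu$ in the compact set defined by $\sum_{c\in\cC_0}i(\mu,c)=1$. On this set, the left-hand side divided by $\lambda^k$ converges uniformly to the positive continuous function $i(\mu,\nu^++\nu^-)$.
\end{proof}

\begin{prop}\label{prop:ineq}
Let $\varphi$ be pseudo-Anosov and $k\ge k_0$. Suppose that the conclusion of Theorem \ref{thm:currents} holds for $K$ and $S$. Then
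\[
L(f_\varphi^k(P))+L(f_\varphi^{-k}(P))\ge\frac\kappa2\lambda^kL(P)
\]
for all $S$-integral $P\in X(K)$ outside a proper closed subset.
\end{prop}
\begin{proof}
Apply Theorem \ref{thm:currents} to $\cC=\cC_0\cup\{\varphi^{k}(c_0),\varphi^{-k}(c_0)\}$. By Lemma \ref{lem:flare}, for $P\notin Z$ and $v\in S$ we have
\begin{multline*}
\ell_v(P,\varphi^k(c_0))+\ell_v(P,\varphi^{-k}(c_0))\\
\ge\kappa\lambda^k\sum_{c\in\cC_0}\ell_v(P,c)-(2+\kappa\lambda^k\#\cC_0)\,\varepsilon h(P).
\end{multline*}
For $v\notin S$, all eigenvalues are $v$-adic units and $\ell_v(P,\cdot)=0$. Also $\ell_v(P,\varphi^{\pm k}(c_0))=\ell_v(f_\varphi^{\pm k}(P),c_0)$. Summing over $v$ with weights $n_v$ gives
\[
L(f_\varphi^k(P))+L(f_\varphi^{-k}(P))\ge\kappa\lambda^kL(P)-C_k\varepsilon h(P),
\]
with $C_k$ independent of $\varepsilon$. By Lemma \ref{lem:hL} and Northcott's theorem, $h(P)\le2L(P)$ for all but finitely many $P\in X(K)$. Now take $\varepsilon$ small.
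\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:uncond}, given Theorem \ref{thm:currents}]
Write $f=f_\varphi$. The arithmetic degree exists by Lemma \ref{lem:limit}. Suppose that $P$ has a dense orbit. Then $\varphi$ is pseudo-Anosov by Lemma \ref{lem:NT}, and $\alpha_f(P)\le\lambda=\delta_f$ by Proposition \ref{prop:delta}.

Choose $K$ and $S$ such that $P$ is $S$-integral; for Theorem \ref{thm:uncond} take the given $K$ and $S=\{\infty\}$. The whole orbit is $S$-integral, and it is generic by Lemma \ref{lem:generic}. The sequence $u_n=L(f^n(P))$ tends to infinity by Northcott's theorem.

Let $k\geq k_0$ be so large that $\theta=\kappa\lambda^k/4>1$. By Proposition \ref{prop:ineq},
\[
u_{n+k}+u_{n-k}\ge2\theta u_n\ge(\theta+\theta^{-1})u_n
\]
for all large $n$. Lemmas \ref{lem:rec} and \ref{lem:hL} give $\alpha_f(P)\ge(\kappa/4)^{1/k}\lambda$. Since $\kappa$ does not depend on $k$, letting $k\to\infty$ gives $\alpha_f(P)\ge\lambda$.
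\end{proof}

\section{Some properties of character varieties}\label{sec:char}

In this section we work over $\C$.

\subsection{The volume form and the Hitchin component}

Let $\omega$ be the top exterior power of Goldman's symplectic form \cite{Gol}. It is an algebraic volume form on $X^{\rm sm}$, which we normalize to be defined over $\Q$. Bellamy and Schedler \cite{BS} proved that $X$ has symplectic singularities. In particular:
\begin{itemize}
\item[(G)] The form $\omega$ extends to a regular form on every resolution of $X$.
\end{itemize}

Let $\Hit\subset X(\R)$ be the set of characters of continuous deformations, in $\SL_m(\R)$, of $\Sym^{m-1}\sigma$ for a fixed Fuchsian $\sigma$. This is a lift of the Hitchin component. It is open in $X^{\rm sm}(\R)$, and hence Zariski dense in $X$. For $\rho\in\Hit$, write $\ell(\rho,c)$ for the logarithm of the spectral radius of $\Ad\rho(c)$. We need four known results.
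\begin{itemize}
\item[(H1)] (Labourie \cite{Lab1,Lab2}.) Let $\rho\in\Hit$. For $c\ne1$, the eigenvalues of $\rho(c)$ are real with distinct absolute values. There are $a,b>0$, depending on $\rho$, with $\ell(\rho,c)\ge a\|c\|-b$ for all $c$.
\item[(H2)] (Martone--Zhang \cite{MZ}.) For $\rho\in\Hit$ there is a geodesic current $\mu_\rho$ with $\ell(\rho,c)=i(\mu_\rho,c)$ for all $c\ne1$.
\end{itemize}

For the other two, fix a pants decomposition $b_1,\dots,b_r$ of $\Sigma$, where $r=3g-3$. Cut each pair of pants into two ideal triangles by three leaves spiralling to its boundary. In the universal cover, every ideal vertex is a fixed point of a conjugate of some $b_j$. It therefore carries an eigenflag of the corresponding matrix, with the eigenvalues taken in decreasing or increasing order of absolute value.

Bonahon and Dreyer form triple ratios of these flags for each triangle, and $m-1$ double ratios for each spiralling leaf and for each $b_j$. All of these are positive on $\Hit$. Let $\xi(\rho)\in\R^N$ be the vector of their logarithms. Let $z_{j,1},\dots,z_{j,m}$ be the eigenvalues of $\rho(b_j)$, in decreasing order of absolute value.
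\begin{itemize}
\item[(H3)] (Bonahon--Dreyer \cite{BD}.) There are a $d$-dimensional rational subspace $V\subset\R^N$ and integral linear forms $u_{j,a}$, for $1\le j\le r$ and $1\le a<m$, such that $\xi$ parametrizes $\Hit$ by the open cone
\[
\cP=\{\xi\in V: u_{j,a}(\xi)>0\text{ for all }j,a\},
\]
and $u_{j,a}(\xi(\rho))=\log|z_{j,a}/z_{j,a+1}|$.
\item[(H4)] (Sun--Wienhard--Zhang \cite{SWZ}, Sun--Zhang \cite{SZ}.) In the coordinates $\xi$, the form $\omega$ is a nonzero constant multiple of the Euclidean volume form of $V$.
\end{itemize}
More precisely, \cite{SWZ,SZ} show that Goldman's form has constant coefficients once the invariants of the closed leaves $b_j$ are replaced by modified ones. Twisting along $b_j$ translates the old and the new invariants in the same way. So they differ by functions of the remaining coordinates, and the change of variables preserves volume.

\subsection{A torus chart}

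Let $X^\circ\subset X$ be the dense open set of irreducible characters at which every $\rho(b_j)$ has $m$ distinct eigenvalues. Let $\widehat X\to X^\circ$ be the finite \'etale cover obtained by ordering these eigenvalues for each $j$. It is a principal bundle under $W=(\mathfrak S_m)^r$.

\begin{lem}\label{lem:irred}
The variety $\widehat X$ is irreducible.
\end{lem}
\begin{proof}
The matrices
\[
-\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad-\begin{pmatrix}1&0\\-2&1\end{pmatrix}
\]
define a Zariski dense representation of the group of a pair of pants. Its three boundary matrices are non-central of trace $-2$. All such matrices are conjugate in $\SL_2(\C)$, so copies of this representation glue to a representation $\sigma$ of $\Gamma$. Put $\rho=\Sym^{m-1}\sigma$. It is irreducible on every pair of pants, and each $\rho(b_j)$ is a single Jordan block.

Let $B$ be the union of the curves $b_j$. By excision and Poincar\'e--Lefschetz duality, $H^2(\Sigma,B;\ad\rho)$ is the direct sum, over the pairs of pants, of the coinvariants of $\mathfrak{sl}_m$. These vanish by irreducibility. Hence the restriction
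\[
T_{[\rho]}X=H^1(\Sigma,\ad\rho)\longrightarrow\bigoplus_jH^1(b_j,\ad\rho)
\]
is surjective. The characteristic polynomial $\SL_m\to\C^{m-1}$ is a submersion at a Jordan block. Therefore the map $\chi\colon X\to\C^{(m-1)r}$, which records the characteristic polynomials of the $\rho(b_j)$, is a submersion at $[\rho]$.

The space of ordered eigenvalues is smooth and has a single point over $\chi([\rho])$. So the inverse image in it of a suitable small neighbourhood of $\chi([\rho])$ is connected, and it remains connected after the discriminant is removed. Since $\chi$ is locally a product projection, $\widehat X$ is connected over $U\cap X^\circ$ for a small neighbourhood $U$ of $[\rho]$. As $X^\circ$ is smooth and connected, the lemma follows.
\end{proof}

We regard $\Hit$ as a subset of $\widehat X$ by using the decreasing order. By Lemma \ref{lem:irred} it is Zariski dense. The triple and double ratios make sense for any ordering, so they are rational functions on $\widehat X$. Let $T\subset\mathbb G_m^N$ be the Zariski closure of $\exp V$, a torus of dimension $d$. By (H3) we obtain a dominant, generically finite rational map
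\[
\Phi\colon\widehat X\dashrightarrow T.
\]
We view $\C(T)$ as a subfield of $\C(\widehat X)$. Let $\omega_T$ be an invariant volume form on $T$.

\begin{lem}\label{lem:chart}
\ 
\begin{itemize}
\item[(1)] The pull-back of $\omega$ to $\widehat X$ is a nonzero constant multiple of $\Phi^*\omega_T$.
\item[(2)] Up to sign, $z_{j,a}/z_{j,a+1}$ is the character of $T$ defined by $u_{j,a}$.
\item[(3)] Every $F_{c,j}$ belongs to $\C(T)$.
\end{itemize}
\end{lem}
\begin{proof}
By (H4) and (H3), statements (1) and (2) hold on the Zariski dense set $\Hit$.

For (3), it suffices to show that a general point of $\widehat X$ is determined, as a projective representation, by its image under $\Phi$. Indeed, $F_{c,j}$ is then constant on the general fibres of $\Phi$, and we are in characteristic zero.

On each pair of pants, the ratios attached to the two triangles and the three spiralling leaves determine the $\PGL_m$-local system together with one eigenflag at each boundary curve \cite[Theorem 1.1]{FG}. The boundary eigenvalues are distinct, so the opposite eigenflags are determined too. The gluing along $b_j$ is then determined up to an element of the diagonal torus of $\PGL_m$. Such an element multiplies the $m-1$ double ratios of $b_j$ by its simple roots, up to order and inversion. So these double ratios determine the gluing.
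\end{proof}

\subsection{Log canonical places}

A \emph{divisorial valuation} of $\C(X)$ is one of the form $w=a\ord_E$, where $a>0$ and $E$ is a prime divisor on a smooth model of $X$. We put
\[
A(w)=a\,(1+\ord_E\omega),\qquad \ell_w(c)=\max_j\frac{-w(F_{c,j})}{j}.
\]

\begin{prop}\label{prop:lc}
Every divisorial valuation $w$ satisfies $A(w)\ge0$. If $A(w)=0$, then for every finite set $\cC\subset\Gamma\setminus\{1\}$ there is a geodesic current $\mu$ with
\[
|\ell_w(c)-i(\mu,c)|\le1\qquad\text{for all }c\in\cC.
\]
\end{prop}
\begin{proof}
Extend $w$ to a valuation $\widehat w$ of $\C(\widehat X)$. By Lemma \ref{lem:irred}, the group $W$ acts on this field over $\C(X)$. Replacing $\widehat w$ by a conjugate, we may assume
\begin{equation}\label{eq:dominant}
\widehat w(z_{j,1})\le\dots\le\widehat w(z_{j,m})\qquad\text{for every }j.
\end{equation}
Let $w_T$ be the restriction of $\widehat w$ to $\C(T)$. It is again divisorial. By the Hurwitz formula, the quantity $A$ is unchanged when the valuation is extended to a finite extension and the form is pulled back. So Lemma \ref{lem:chart}(1) shows that $A(w)$ equals the corresponding quantity for $w_T$ and $\omega_T$.

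On a smooth toric compactification of $T$, the divisor of $\omega_T$ is minus the boundary, which has simple normal crossings. Hence $A(w)\ge0$, and equality holds only if $w_T$ is monomial (see \cite[Section 5]{JM}). In that case $w_T=w_\xi$ for some $\xi\in V$, where
\[
w_\xi\Bigl(\sum_ua_u\chi^u\Bigr)=-\max\{u(\xi):a_u\ne0\}
\]
and $\chi^u$ runs over the characters of $T$. By Lemma \ref{lem:chart}(2) and \eqref{eq:dominant}, we have $u_{j,a}(\xi)\ge0$ for all $j$ and $a$. Thus $\xi$ lies in the closure of $\cP$.

For each nonzero $F\in\C(T)$, the value $w_\xi(F)$ is continuous in $\xi$. By Lemma \ref{lem:chart}(3) we can therefore choose $\xi'\in\cP$ near $\xi$, on which no nontrivial character of $T$ vanishes, such that
\[
\Bigl|\ell_w(c)-\max_j\frac{-w_{\xi'}(F_{c,j})}j\Bigr|\le\frac12\qquad(c\in\cC).
\]
For $s>0$, let $\rho_s\in\Hit$ have coordinates $s\xi'$. Along this ray, a nonzero Laurent polynomial has a single dominant term. Hence
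\[
\lim_{s\to\infty}\frac1s\log|F(\exp s\xi')|=-w_{\xi'}(F)\qquad(F\in\C(T)^*).
\]
By \eqref{eq:roots}, it follows that $|\ell_w(c)-\ell(\rho_s,c)/s|\le1$ for all $c\in\cC$ when $s$ is large. By (H2) we may take $\mu=\mu_{\rho_s}/s$.
\end{proof}

\section{Integral points in arbitrary rank}\label{sec:vojta}

\begin{proof}[Proof of Theorem \ref{thm:currents}{\rm(a)}]
\emph{Step 1: a model.}
Put $M=(m^2)!$. For $c\in\cC$, consider the morphism
\[
\psi_c=[F_{c,1}^{M}:F_{c,2}^{M/2}:\dots:F_{c,m^2}^{M/m^2}]\colon X\longrightarrow\P^{m^2-1}.
\]
Its last coordinate is a nonzero constant. Choose a birational morphism $\pi\colon Y\to\overline X$, with $Y$ smooth and projective, such that:
\begin{itemize}
\item every $\psi_c$ extends to a morphism on $Y$;
\item $D=\pi^{-1}(\overline X\setminus X)_{\rm red}$ is a divisor, and $D\cup\Supp\Div(\omega)$ has simple normal crossings.
\end{itemize}
After enlarging $K$, and replacing $S$ by the places above it, we may assume that $Y$ and the geometric components $D_1,\dots,D_q$ of $D$ are defined over $K$. Choose Weil functions $\lambda_{i,v}\ge0$ for the $D_i$. We identify points of $X$ with points of $Y$ on the open set where $\pi$ is an isomorphism.

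The pull-back under $\psi_c$ of the last coordinate hyperplane is supported on $D$. Write it as $M\sum_i\beta_{c,i}D_i$, with $\beta_{c,i}\ge0$. By \eqref{eq:roots} and the functoriality of Weil functions,
\begin{equation}\label{eq:weil}
\ell_v(P,c)=\sum_i\beta_{c,i}\lambda_{i,v}(P)+O(1)\qquad(v\in S).
\end{equation}
Since $\psi_c$ is a morphism on $Y$, every divisorial valuation $w$ likewise satisfies
\begin{equation}\label{eq:val}
\ell_w(c)=\sum_i\beta_{c,i}\,w(D_i).
\end{equation}

\emph{Step 2: Vojta's inequality.}
Put $A_i=1+\ord_{D_i}\omega$. This is a non-negative integer by Proposition \ref{prop:lc}. By (G),
\[
K_Y+D\sim E+\sum_iA_iD_i
\]
with $E$ effective.

The divisor $D$ is contained in the pull-back of the hyperplane at infinity. The standard Weil function of that hyperplane vanishes at $S$-integral points for every $v\notin S$. So on $S$-integral points,
\[
h_D=\sum_{v\in S}n_v\lambda_{D,v}+O(1).
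\]
Moreover $\pi^*\cO(1)$ is big, so an ample height on $Y$ is $O(h+1)$ outside a proper closed subset.

Let $\eta>0$. Conjecture \ref{Vojta} now gives $h_{K_Y+D}(P)\le\eta h(P)+O(1)$ for $S$-integral $P$ outside a proper closed subset $Z$. Enlarge $Z$ to contain the image of $\Supp E$, so that $h_E$ is bounded below outside $Z$. As all the $\lambda_{i,v}$ are non-negative, we obtain
\begin{equation}\label{eq:small}
n_v\sum_{i:\,A_i>0}\lambda_{i,v}(P)\le\eta h(P)+O(1)\qquad(v\in S).
\end{equation}

\emph{Step 3: the current.}
If some of the $D_i$ have empty intersection, the minimum of their Weil functions at $v$ is bounded. So there is a constant $C_1>0$ such that, for every $P$ and every $v\in S$, the divisors $D_i$ with $\lambda_{i,v}(P)>C_1$ have a common point.

Fix an $S$-integral $P\notin Z$ and $v\in S$. Put
\[
I=\{i: A_i=0,\ \lambda_{i,v}(P)>C_1\},\qquad a_i=\lceil\lambda_{i,v}(P)\rceil\quad(i\in I).
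\]
By \eqref{eq:weil} and \eqref{eq:small},
\begin{equation}\label{eq:approx}
\Bigl|\ell_v(P,c)-\sum_{i\in I}\beta_{c,i}a_i\Bigr|\le C_2\eta h(P)+O(1)\qquad(c\in\cC).
\end{equation}
Here $C_2$ is independent of $\eta$ and $P$.

If $I$ is empty, take $\mu=0$. Otherwise let $y$ be the generic point of a geometric component of $\bigcap_{i\in I}D_i$. By the normal crossings condition, $y$ lies on no other component of $D\cup\Supp\Div(\omega)$. Let $w$ be the monomial valuation at $y$ with $w(D_i)=a_i$ for $i\in I$. The weights are positive integers, so $w$ is divisorial, and
\[
A(w)=\sum_{i\in I}a_iA_i=0.
\]
By \eqref{eq:val} and Proposition \ref{prop:lc}, some current $\mu$ satisfies
\[
\Bigl|\sum_{i\in I}\beta_{c,i}a_i-i(\mu,c)\Bigr|\le1\qquad(c\in\cC).
\]

In both cases \eqref{eq:approx} gives $|\ell_v(P,c)-i(\mu,c)|\le C_2\eta h(P)+O(1)$. Take $\eta=\varepsilon/(2C_2)$. By Northcott's theorem, the remaining constant is at most $\varepsilon h(P)/2$ after finitely many points are added to $Z$.
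\end{proof}

\section{Integral points in rank two}\label{sec:two}

In this section $m=2$, the field $K$ is $\Q$ or imaginary quadratic, and $|\cdot|$ is its archimedean absolute value. The substitute for Vojta's inequality is the fact that nonzero elements of $\cO_K$ have absolute value at least $1$.

\begin{proof}[Proof of Theorem \ref{thm:currents}{\rm(b)}]
Suppose the theorem fails for some $\cC$ and $\varepsilon$. Then the integral points admitting no suitable current are Zariski dense. There are only countably many closed subsets defined over $K$, so we can choose a sequence $(P_n)$ of such points that meets each proper closed subset finitely often. In particular $h(P_n)\to\infty$.

For $F\in K(X)^*$, we have $\bigl|\log|F(P_n)|\bigr|=O(h(P_n))$ for large $n$. Since $K(X)$ is countable, after passing to a subsequence the limit
\[
w(F)=-\lim_{n\to\infty}\frac{\log|F(P_n)|}{h(P_n)}
\]
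exists for every $F$. It is a real valuation of $K(X)$, trivial on $K$. Only the archimedean place contributes to $h(P_n)$, so $w(t_c)=-1$ for some $c\in\cC_0$. For every $c\ne1$ we also have
\begin{equation}\label{eq:translation}
\lim_{n\to\infty}\frac{\ell_\infty(P_n,c)}{h(P_n)}=2\max\{0,-w(t_c)\}.
\end{equation}

Extend $w$ to an algebraic closure $\Omega$ of $K(X)$, with valuation ring $R$. The generic point of $X$ is the character of a representation $\Gamma\to\SL_2(\Omega)$. By Morgan and Shalen \cite{MS}, $\Gamma$ acts on the $\R$-tree associated with homothety classes of $R$-lattices in $\Omega^2$, and the translation length of $c$ is the right-hand side of \eqref{eq:translation}. This action has no global fixed point.

We claim that arc stabilizers are cyclic. Suppose that $a,b\in\Gamma$ fix a non-degenerate arc pointwise. The value group is dense in $\R$, so they fix two distinct lattice classes. In a suitable basis these are the classes of $R\oplus R$ and $R\oplus\varpi R$, with $w(\varpi)>0$. The matrices of $a$ and $b$ then have entries in $R$ and are upper triangular modulo $\varpi$. So their commutator is unipotent modulo $\varpi$, and
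\begin{equation}\label{eq:comm}
w(t_{[a,b]}-2)>0.
\end{equation}
If $a$ and $b$ do not commute, the function $t_{[a,b]}-2$ is nonzero, because it is nonzero at a Fuchsian character. Its values at $P_n$ are then nonzero elements of $\cO_K$ for large $n$. This gives $w(t_{[a,b]}-2)\le0$, contradicting \eqref{eq:comm}. Hence arc stabilizers are abelian, and abelian subgroups of $\Gamma$ are cyclic.

By Skora's theorem \cite{Sko}, a nontrivial minimal action of $\Gamma$ on an $\R$-tree with cyclic arc stabilizers is dual to a measured lamination $\mu_0$. Applying this to the minimal invariant subtree, we see that the limit in \eqref{eq:translation} is $i(\mu_0,c)$. For large $n$, the current $h(P_n)\mu_0$ therefore satisfies the required inequalities at $P_n$. This contradicts the choice of $P_n$.
\end{proof}

\section{Existence of rational points $P$ satisfying $\alpha_f(P)=\delta_f$}\label{sec:exist}

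Let $\varphi$ be pseudo-Anosov and put $f=f_\varphi$.

\begin{lem}\label{lem:hit}
Every algebraic point $P\in\Hit$ satisfies $h(f^n(P))\asymp\lambda^n$ for large $n$. Its two-sided orbit is closed and discrete in $X(\C)$.
\end{lem}
\begin{proof}
Let $v$ be the place given by the inclusion $P\in X(\R)$. By (H1) and \eqref{eq:growth}, there are $a',b>0$ with
\[
\ell_v(f^n(P),c_0)=\ell(\rho_P,\varphi^n(c_0))\ge a'\lambda^{|n|}-b\qquad(n\in\Z).
\]
So the orbit leaves every compact subset of $X(\C)$ as $|n|\to\infty$. Lemma \ref{lem:hL} gives the lower bound for the height, and Proposition \ref{prop:delta} gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
List the proper closed subsets of $X$ defined over $\Qb$ as $Z_0,Z_1,\dots$. Suppose that $P_0,\dots,P_{n-1}\in\Hit$ have been chosen. Remove from $\Hit$ the set $Z_n$ and the two-sided orbits of these points. By Lemma \ref{lem:hit}, what remains is a non-empty open subset of $X^{\rm sm}(\R)$. Real algebraic points are dense in $X^{\rm sm}(\R)$, so it contains an algebraic point $P_n$.

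The points $P_n$ have pairwise disjoint orbits. They form a Zariski dense set, because $P_n\notin Z_n$. Finally, $\alpha_f(P_n)=\lambda=\delta_f$ by Lemma \ref{lem:hit} and Proposition \ref{prop:delta}.
\end{proof}

\end{document}
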